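\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\om}{\omega_n}
\newcommand{\cA}{\mathcal A}

\title{An elementary proof of the sharp bound for $\sigma_k$ maximal conformal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai recently proved that, for $k>n/2$, the $\sigma_k$-maximal conformal
volume of Gursky and Viaclovsky is at most the volume of the unit sphere,
and that only the round conformal class reaches this value. We give a
short self-contained proof. The bound comes from Newton's inequalities
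and a tangent line inequality along geodesics. For rigidity, we show that
the limiting distance functions of a maximizing sequence give
$n$-harmonic functions, which forces local conformal flatness. The proof
needs no positive mass theorem, no synthetic Ricci curvature theory and
no compactness theorem for admissible metrics.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a smooth closed connected manifold of dimension
$n\ge3$, and $\om$ is the volume of the unit sphere $\mathbb S^n$. For a
metric $g$ on $M$, let
\[
 A_g=\frac1{n-2}\Bigl(\Ric_g-\frac{R_g}{2(n-1)}\,g\Bigr)
\]
be the Schouten tensor. Write $\sigma_k$ for the $k$th elementary
symmetric polynomial and
$\Gamma_k^+=\{\lambda\in\mathbb R^n:\sigma_1(\lambda),\dots,\sigma_k(\lambda)>0\}$.
One calls $g$ \emph{$k$-admissible} when the eigenvalues of $g^{-1}A_g$
lie in $\Gamma_k^+$ at every point. Given a conformal class $[g_0]$, put
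\[
 \cA=\Bigl\{g\in[g_0]:\ g\text{ is $k$-admissible and }
 \sigma_k(g^{-1}A_g)\ge2^{-k}\tbinom nk\Bigr\}.
\]
The constant $2^{-k}\binom nk$ is the value on the unit sphere. By
scaling, $\cA$ is nonempty as soon as $[g_0]$ has a $k$-admissible
member. The \emph{$\sigma_k$-maximal conformal volume} is
\[
 \Lambda_k(M,[g_0])=\sup_{g\in\cA}\Vol_g(M).
\]

This invariant is due to Gursky and Viaclovsky \cite{GV04}. For $k>n/2$
they showed that the $\sigma_k$-Yamabe equation is solvable, with a
compact set of solutions, whenever $\Lambda_k<\om$. They also proved
sharp bounds for $\Lambda_k$ in dimensions three and four. Existence and
compactness on all non-spherical classes were later obtained by other
methods \cite{GV07,TW09}. The sharp bound in every dimension is the
following theorem of Lai \cite{Lai}.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $n/2<k\le n$, and assume that some metric in $[g_0]$ is
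$k$-admissible. Then the fundamental group of $M$ is finite, and each
$g\in\cA$ satisfies
\begin{equation}\label{eq:main}
 \Vol_g(M)\le\frac{\om}{|\pi_1(M)|},
\end{equation}
with equality exactly when $g$ has constant sectional curvature one. In
particular, $\Lambda_k(M,[g_0])\le\om/|\pi_1(M)|$. Furthermore,
$\Lambda_k(M,[g_0])=\om$ if and only if $(M,[g_0])$ is conformally
equivalent to the round sphere.
\end{theorem}

Lai bounds $\det\Ric$ from below by solving a constrained maximum
problem. He then applies the determinant volume inequality of Kwong
\cite{Kwong}, which rests on a continuum version of the shuffling lemma
of Brown and Freedman \cite{BF}. His proof of rigidity uses four further
results: the Trudinger--Wang compactness theorem \cite{TW09}, the
equivalence of distributional and synthetic Ricci bounds \cite{MR}, the
sharp Sobolev inequality on $\mathrm{RCD}$ spaces \cite{NV}, and the
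Aubin--Schoen theorem, which depends on the positive mass theorem.

In this note we prove Theorem~\ref{thm:main} without quoting any of these
results. We keep Lai's reduction to the Ricci determinant, and his
observation that the Ricci eigenvalues of a maximizing sequence converge
in measure. There are three changes.
\begin{enumerate}
\item The algebraic inequality follows by differentiating along the
diagonal direction. The same computation gives its stability and the
cone estimate of Guan, Viaclovsky and Wang \cite{GVW03}.
\item Kwong's inequality gets a one-page proof. As in \cite{BF,Kwong},
we average over the geodesic flow, but a tangent line inequality on each
geodesic replaces the shuffling argument.
\item For rigidity, we pass to the limit in a first-order identity for
distance functions. The limit identity is conformally invariant, and it
makes the limit metric smooth and of constant curvature on a dense open
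set. Concentration of the sequence needs no separate treatment.
\end{enumerate}
Some of the tools in the last step are borrowed. The barrier in
Lemma~\ref{lem:limit} is a simplified form of the one in
\cite[Lemma~3.1]{TW09}, and volume comparison is applied to limits of
admissible metrics in \cite{GV07,TW09}. Lemma~\ref{lem:polar} is in the
spirit of the integral curvature estimates of Petersen and Wei \cite{PW}.
The use of $n$-harmonic functions to gain regularity is familiar from the
theory of conformal maps; see \cite{LS} and the references there.

We assume only classical material: Newton's inequalities, the Riccati
equation, the theorems of Myers and Bishop, invariance of the Liouville
measure, Schauder theory, and the theorems of Weyl--Schouten and Kuiper
on conformally flat manifolds. Thus Theorem~\ref{thm:main} and
\cite[Theorem~1.1]{GV04} solve the $\sigma_k$-Yamabe problem for $k>n/2$
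without appeal to the main theorems of \cite{GV07,TW09}.

\section{Proof of the main theorem}

We begin with the algebra. Let $E_\ell$ be the elementary symmetric
polynomial of degree $\ell$, in any number of variables, normalized to
equal one at $\mathbf 1=(1,\dots,1)$. Let $\lambda|i$ be $\lambda$ with
its $i$th entry removed. Recall that $\lambda\in\Gamma_k^+$ implies
$\lambda|i\in\Gamma_{k-1}^+$, and $\lambda+t\mathbf 1\in\Gamma_k^+$ for
$t\ge0$.

\begin{lemma}\label{lem:algebra}
Let $2\le k\le n$ and $\lambda\in\Gamma_k^+$. Then the numbers
\[
 \nu_i=\frac{(k-1)\lambda_i+(n-k)E_1(\lambda)}{n-1}
\]
are positive, and $(\nu_1\cdots\nu_n)^{1/n}\ge E_k(\lambda)^{1/k}$.
\end{lemma}

\begin{proof}
For $k=n$ we have $\nu=\lambda$, so assume $k<n$. Newton's inequalities
give $E_k(\lambda|i)\le E_1(\lambda|i)E_{k-1}(\lambda|i)$. Since
$\nu_i=\frac kn\lambda_i+\frac{n-k}nE_1(\lambda|i)$, we get
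\[
 0<E_k(\lambda)
 =\frac kn\lambda_iE_{k-1}(\lambda|i)+\frac{n-k}nE_k(\lambda|i)
 \le\nu_iE_{k-1}(\lambda|i).
\]
Hence $\nu_i>0$, and averaging over $i$ gives
$\frac1n\sum_i\nu_i^{-1}\le E_{k-1}(\lambda)/E_k(\lambda)$. Applied to
$\lambda+t\mathbf 1$, this says that
\[
 \frac1n\sum_i\log(\nu_i+t)-\frac1k\log E_k(\lambda+t\mathbf 1)
\]
has nonpositive derivative for $t\ge0$. This function tends to zero as
$t\to\infty$, so it is nonnegative at $t=0$.
\end{proof}

For a metric $g$, denote the eigenvalues of $g^{-1}\Ric_g/(n-1)$ by
$\rho_i$, their mean by $\bar\rho$, and their product by $D_g$. Suppose
that $k>n/2$ and $g\in\cA$, and let $\lambda$ be the eigenvalue vector of
$2g^{-1}A_g$. Then $E_k(\lambda)\ge1$. The vectors $\lambda$, $\nu$ and
$\rho$ all have mean $\bar\rho$, and
\[
 \rho_i=\frac{(n-2)\lambda_i+n\bar\rho}{2(n-1)}
 =\theta\nu_i+(1-\theta)\bar\rho,
 \qquad
 \theta=\frac{n-2}{2(k-1)}\in(0,1).
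\]
By the lemma and the inequality of the means, $\bar\rho\ge1$ and
$\rho_i\ge\nu_i^\theta\bar\rho^{1-\theta}$. Therefore
\begin{equation}\label{eq:ricci}
 \rho_i\ge1-\theta>0,
 \qquad
 D_g\ge\bar\rho^{\,n(1-\theta)}\ge1,
\end{equation}
and consequently
\begin{equation}\label{eq:stable}
 \sum_i(\rho_i-1-\log\rho_i)\le n(\bar\rho-1)
 \le n\bigl(D_g^{1/(n(1-\theta))}-1\bigr).
\end{equation}
Each summand on the left is nonnegative and vanishes only at $\rho_i=1$.
So all $\rho_i$ are close to one wherever $D_g$ is close to one.

Next we fix notation for polar coordinates on $(M,g)$, where $\Ric_g>0$.
For a unit vector $\xi\in S_xM$, let $\gamma_\xi$ be the corresponding
geodesic, $c(\xi)$ its cut time, and $K(\xi)=\Ric_g(\xi,\xi)/(n-1)$.
Write the volume element in polar coordinates about $x$ as
$y_\xi(t)^{n-1}\,dt\,d\xi$, with $y_\xi(t)=0$ for $t\ge c(\xi)$. On
$[0,c(\xi))$ the function $y_\xi(t)/t$ is smooth and positive, and the
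traced Riccati equation gives
\begin{equation}\label{eq:jacobi}
 y_\xi''+K(\gamma_\xi')\,y_\xi\le0,
 \qquad y_\xi(0)=0,\quad y_\xi'(0)=1.
\end{equation}
In particular, $y_\xi(t)/t$ is nonincreasing on $(0,\infty)$ and less
than one. The model functions are $s_0(t)=t$ and, for $q>0$,
\[
 s_q(t)=
 \begin{cases}
 \sin(\sqrt q\,t)/\sqrt q,&0\le\sqrt q\,t\le\pi,\\
 0,&\sqrt q\,t>\pi.
 \end{cases}
\]
Note that $s_q(t)$ is nonincreasing in $q$.

\begin{proposition}[Kwong \cite{Kwong}]\label{pro:volume}
If $\Ric_g>0$, then $\pi_1(M)$ is finite and
\[
 |\pi_1(M)|\,\Vol_g(M)^2\le\om\int_MD_g^{-1/2}\,dv_g.
\]
\end{proposition}

\begin{proof}
By Myers' theorem the universal cover is compact. Passing to it, we may
assume that $M$ is simply connected. Fix $T>0$. For $p,q>0$ and
$0\le t\le T$, set
\[
 W(q,t)=(n-1)s_q(T)^{n-2}s_q(t)s_q(T-t),
 \qquad
 \Phi(p,t)=\int_p^\infty W(q,t)\,dq.
\]
The function $W$ is continuous, nonnegative and nonincreasing in $q$, and
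it vanishes for $q\ge\pi^2/T^2$. Thus $\Phi$ is nonnegative and convex in
$p$. For $q<\pi^2/T^2$, differentiating $s_q''+qs_q=0$ in $q$ gives
$\partial_qs_q(T)=-\int_0^Ts_q(t)s_q(T-t)\,dt$. It follows that
\begin{equation}\label{eq:Phi}
 \int_0^T\Phi(p,t)\,dt=s_p(T)^{n-1}.
\end{equation}
We claim that every unit vector $\xi$ satisfies
\begin{equation}\label{eq:key}
 y_\xi(T)^{n-1}\le\int_0^T\Phi\bigl(K(\gamma_\xi'(t)),t\bigr)\,dt.
\end{equation}

We may assume $T<c(\xi)$. Abbreviate $y=y_\xi$ and
$K=K(\gamma_\xi'(t))$. Since $0<y(T)<T$, there is $a\in(0,\pi^2/T^2)$
with $s_a(T)=y(T)$. Put $s=s_a$, $\tilde s(t)=s(T-t)$ and $z=\log(y/s)$.
Then $z$ is smooth on $[0,T]$ and vanishes at both ends, and
\eqref{eq:jacobi} gives $z''+2(s'/s)z'\le a-K$. Using
$s'\tilde s-s\tilde s'=s(T)$, we find
\[
 \bigl(s\tilde s z'+s(T)z\bigr)'=s\tilde s z''+2s'\tilde s z'
 \le(a-K)s\tilde s.
\]
The left side has integral zero over $[0,T]$, so
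$\int_0^T(a-K)W(a,t)\,dt\ge0$. By convexity,
\[
 \Phi(K,t)\ge\Phi(a,t)+(a-K)W(a,t).
\]
Integrating in $t$ and using \eqref{eq:Phi} with $p=a$ proves
\eqref{eq:key}.

Now integrate \eqref{eq:key} over the unit tangent bundle $SM$. The
geodesic flow preserves the Liouville measure $d\mu=d\xi\,dv_g$, so
$K(\gamma_\xi'(t))$ may be replaced by $K(\xi)$. By \eqref{eq:Phi},
\[
 \int_{SM}y_\xi(T)^{n-1}\,d\mu\le\int_{SM}s_{K(\xi)}(T)^{n-1}\,d\mu.
\]
Integration over $T\in(0,\infty)$ yields
\[
 \Vol_g(M)^2\le\frac{\om}{\omega_{n-1}}\int_{SM}K(\xi)^{-n/2}\,d\mu.
\]
Finally, $\int_{S_xM}K^{-n/2}\,d\xi$ is $n$ times the volume of the
ellipsoid $\{\Ric_g(X,X)\le n-1\}\subset T_xM$, so it equals
$\omega_{n-1}D_g(x)^{-1/2}$.
\end{proof}

Two lemmas prepare the rigidity statement; in both, $k>n/2$. The first
says that a maximizing sequence has almost the spherical volume element
about every point and at every scale. We identify the unit spheres of
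conformal metrics by scaling.

\begin{lemma}\label{lem:polar}
Let $g_j\in\cA$ satisfy $\Vol_{g_j}(M)\to\om$. Fix $x\in M$, and let
$y_{j,\xi}$ be the polar functions of $g_j$ at $x$. Along a subsequence,
for almost every $\xi$,
\[
 \frac{y_{j,\xi}(t)}t\longrightarrow\frac{s_1(t)}t
 \qquad\text{uniformly for }t>0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ricci} and Proposition~\ref{pro:volume}, the nonnegative
function $1-D_{g_j}^{-1/2}$ has $g_j$-integral tending to zero. Let
$b_j=(1-\min_i\rho_i)_+\in[0,1]$, computed for $g_j$. By
\eqref{eq:stable}, for each $\eta>0$ there is $C_\eta$ such that
$b_j\le\eta+C_\eta(1-D_{g_j}^{-1/2})$. Hence $\int_Mb_j\,dv_{g_j}\to0$.

By \eqref{eq:ricci} and Myers' theorem, all cut times are at most
$L=\pi/\sqrt{1-\theta}$. Put
$e_j(\xi)=\int_0^Lb_j(\gamma_{j,\xi}(t))\,y_{j,\xi}(t)\,dt$. H\"older's
inequality gives
\[
 \int_{S_xM}e_j^{n-1}\,d\xi\le L^{n-2}\int_Mb_j^{n-1}\,dv_{g_j}
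 \longrightarrow0.
\]
Before the cut time, $y=y_{j,\xi}$ satisfies $y''+y\le b_jy$. For
$t<c(\xi)$, multiply this by $\sin(t-\tau)$ and integrate over
$\max(0,t-\pi)\le\tau\le t$. The result is $y(t)-\sin t\le e_j(\xi)$ if
$t\le\pi$, and $y(t)+y(t-\pi)\le e_j(\xi)$ if $t>\pi$. Thus
$y_{j,\xi}\le s_1+e_j(\xi)$ for all $t$.

It follows that the positive part of $y_{j,\xi}^{n-1}-s_1^{n-1}$ tends to
zero in $L^1(S_xM\times[0,L])$. The integral of this difference is
$\Vol_{g_j}(M)-\om\to0$, so the difference itself tends to zero in $L^1$.
Along a subsequence, for almost every $\xi$, we then have
$y_{j,\xi}(t)\to s_1(t)$ for almost every $t$. The functions
$y_{j,\xi}(t)/t$ are nonincreasing with values in $[0,1]$, and $s_1(t)/t$
decreases continuously from $1$ to $0$. So the convergence of these
quotients is uniform.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $h_j=u_j^{-2}g_0$ be $k$-admissible, with $u_j>0$ and $\max u_j=1$.
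Then a subsequence of $u_j$ converges uniformly to a H\"older continuous
function $u$, and the open set $\{u>0\}$ is dense.
\end{lemma}

\begin{proof}
Derivatives refer to $g_0$, and constants do not depend on $j$. We have
\begin{equation}\label{eq:conformal}
 u_jA_{h_j}=\nabla^2u_j-\frac{|\nabla u_j|^2}{2u_j}\,g_0+u_jA_{g_0}.
\end{equation}
The inequalities $\nu_i>0$ of Lemma~\ref{lem:algebra} say that
$A_{h_j}+\delta(\tr_{g_0}A_{h_j})g_0>0$, where
$\delta=\frac{n-k}{n(k-1)}$. Hence
\begin{equation}\label{eq:convex}
 \nabla^2u_j+\delta(\Delta u_j)g_0\ge-Cg_0.
\end{equation}
Let $r$ be the $g_0$-distance from a point $x$. Then
\[
 \nabla^2r^\alpha(\partial_r,\partial_r)+\delta\Delta r^\alpha
 =\alpha r^{\alpha-2}\bigl(\alpha-1+\delta(\alpha+n-2)+O(r^2)\bigr).
\]
Since $k>n/2$, we have $0\le\delta(n-2)<1$. So there are small
$\alpha,r_0>0$, independent of $x$, such that this expression is at most
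$-1$ for $0<r\le r_0$. Take $N>\max(C,r_0^{-\alpha})$. By
\eqref{eq:convex}, the function $u_j-Nr^\alpha$ has no local maximum in
$\{0<r<r_0\}$, and it is negative on $\{r=r_0\}$. Therefore
$u_j\le u_j(x)+Nr^\alpha$ on $\{r\le r_0\}$. This is a uniform H\"older
bound, and the Arzel\`a--Ascoli theorem gives $u$, with $\max u=1$.

Put $w_j=\log u_j$. The trace of \eqref{eq:conformal} is positive, so
$\frac{n-2}2|\nabla w_j|^2\le\Delta w_j+\tr_{g_0}A_{g_0}$. Integration
bounds $\nabla w_j$ in $L^2$. The $w_j$ are also uniformly bounded near a
maximum point of $u$, so the Poincar\'e inequality bounds them in
$L^2(M)$. By Fatou's lemma, $u>0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in\cA$. By \eqref{eq:ricci} and Proposition~\ref{pro:volume},
$\pi_1(M)$ is finite and \eqref{eq:main} holds. Equality forces
$D_g\equiv1$, and then $\Ric_g=(n-1)g$ by \eqref{eq:stable}. The
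universal cover has volume $\om$, so it is the unit sphere by the
equality case of Bishop's theorem. Conversely, a metric of curvature one
has volume $\om/|\pi_1(M)|$. In particular, $\Lambda_k=\om$ for the round
conformal class.

Assume now that $\Lambda_k(M,[g_0])=\om$. Then $M$ is simply connected by
\eqref{eq:main}. Choose $g_j\in\cA$ with $\Vol_{g_j}(M)\to\om$, and write
\[
 g_j=\kappa_jh_j,\qquad h_j=u_j^{-2}g_0,\qquad\max u_j=1,
\]
with constants $\kappa_j>0$. These are bounded, because $h_j\ge g_0$.
After passing to a subsequence, $\kappa_j\to\kappa\ge0$, and $u_j\to u$
as in Lemma~\ref{lem:limit}. Put $s=s_\kappa$. We show that the
continuous metric $h=u^{-2}g_0$ on $\Omega=\{u>0\}$ is smooth and has
constant curvature $\kappa$.

\smallskip
\emph{Step 1: an equation for the distance.}
Fix $x\in\Omega$. Choose $\varepsilon>0$ such that
$\kappa\varepsilon^2<\pi^2$ and the closed $g_0$-ball of radius
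$\varepsilon$ about $x$ lies in $\Omega$. Let $r_j$ and $r$ be the
distances from $x$ for $h_j$ and $h$, and let $B=\{r<\varepsilon\}$.
Curves from $x$ of $h_j$-length or $h$-length less than $\varepsilon$
stay in that $g_0$-ball, where $h_j\to h$ uniformly. So $r_j\to r$
uniformly on $B$, with uniform local Lipschitz bounds, and
$\nabla r_j\rightharpoonup\nabla r$ weakly in $L^2(B)$. We claim that
\begin{equation}\label{eq:weak}
 \int_Bs(r)^{1-n}\langle\nabla r,\nabla\varphi\rangle_h\,dv_h=0
 \qquad\text{for all }\varphi\in C_c^\infty(B\setminus\{x\}).
\end{equation}

For large $j$, the values of $r_j$ on the support of $\varphi$ lie in a
fixed compact subset of $(0,\varepsilon)$. The integrand is linear in
$\nabla r$, so the integral in \eqref{eq:weak} is the limit of
\begin{align*}
 &\int_Bs(r_j)^{1-n}\langle\nabla r_j,\nabla\varphi\rangle_{h_j}\,dv_{h_j}\\
 &\qquad=\int_{S_xM}\int_0^\varepsilon(\varphi\circ\hat\gamma_{j,\xi})'(t)
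 \Bigl(\frac{\hat y_{j,\xi}(t)}{s(t)}\Bigr)^{n-1}dt\,d\xi,
\end{align*}
where the hats refer to $h_j$. The last integrand is uniformly bounded,
since $\hat y_{j,\xi}(t)\le t$ and $h_j\ge g_0$. By scaling and
Lemma~\ref{lem:polar}, along a further subsequence and for almost every
$\xi$,
\[
 \frac{\hat y_{j,\xi}(t)}t
 =\frac{y_{j,\xi}(\sqrt{\kappa_j}\,t)}{\sqrt{\kappa_j}\,t}
 \longrightarrow\frac{s(t)}t
 \qquad\text{uniformly on }(0,\varepsilon].
\]
This includes the case $\kappa=0$. For such $\xi$ and large $j$ we have
$\hat y_{j,\xi}(\varepsilon)>0$, so $\hat\gamma_{j,\xi}$ minimizes on
$[0,\varepsilon]$ and $\varphi$ vanishes at both of its endpoints. The
inner integral therefore tends to zero, and dominated convergence proves
\eqref{eq:weak}.

\smallskip
\emph{Step 2: smoothness.}
We have $|\nabla r|_h=1$ at each point of $B\setminus\{x\}$ where $r$ is
differentiable, hence almost everywhere. Indeed, $h$ is continuous, $r$
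is $1$-Lipschitz for $h$, and $r$ decreases at unit rate along a shortest
path to $x$. Let $f=F(r)$, where $F'=1/s$ on $(0,\varepsilon)$. Then
$|\nabla f|_h=1/s(r)$, and \eqref{eq:weak} becomes
\[
 \int_B|\nabla f|_h^{n-2}\langle\nabla f,\nabla\varphi\rangle_h\,dv_h=0.
\]
This integral is conformally invariant. So $f$ is a locally Lipschitz
weak solution of
\[
 \operatorname{div}_{g_0}\bigl(|\nabla f|_{g_0}^{n-2}\nabla f\bigr)=0
 \qquad\text{in }B\setminus\{x\},
\]
an equation for the \emph{smooth} metric $g_0$. The coefficient
$|\nabla f|_{g_0}^{n-2}=(u\,s(r))^{2-n}$ is positive and locally H\"older
continuous, so linear theory gives $f\in C^{1,\alpha}_{\mathrm{loc}}$
\cite[Section~8.11]{GT}. Since $\nabla f$ never vanishes, the equation is
smooth and elliptic along $f$. Difference quotients and Schauder
estimates now give $f\in C^\infty$. Hence $r=F^{-1}(f)$ and
$u=|\nabla r|_{g_0}^{-1}$ are smooth on $B\setminus\{x\}$. The same
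$\varepsilon$ works for all centers near $x$, so these punctured balls
cover $\Omega$. Thus $h$ is smooth on $\Omega$.

\smallskip
\emph{Step 3: curvature.}
Along a short $h$-geodesic $\gamma$ from any $x\in\Omega$, let $S(t)$ be
the shape operator of the distance spheres about $x$, and let
$\mathcal R(t)$ be the Jacobi operator on $\gamma'(t)^\perp$. Then
\[
 S'+S^2+\mathcal R=0,
 \qquad
 S(t)=\frac1tI-\frac t3\mathcal R(0)+O(t^2).
\]
Equation \eqref{eq:weak} says that $\tr S=\Delta_hr=(n-1)s'/s$. Since
$s'/s=1/t-\kappa t/3+O(t^3)$, we get $\tr\mathcal R(0)=(n-1)\kappa$. As
$x$ and $\gamma$ are arbitrary, $\Ric_h=(n-1)\kappa h$ on $\Omega$. The
trace of the Riccati equation then gives
$|S|^2=(n-1)(s'/s)^2=(\tr S)^2/(n-1)$. Hence $S=(s'/s)I$ and
$\mathcal R=\kappa I$, so $h$ has constant curvature $\kappa$.

\smallskip
The Weyl tensor of $g_0$ (the Cotton tensor if $n=3$) therefore vanishes
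on the dense set $\Omega$, and by continuity on $M$. By the
Weyl--Schouten theorem, $g_0$ is locally conformally flat. Kuiper's
theorem \cite{Kuiper} states that a closed, simply connected, locally
conformally flat manifold is conformally equivalent to the round sphere.
This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
A.~R.~Brown and M.~H.~Freedman,
\emph{Enhanced Bishop--Gromov theorem},
preprint, 2022.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, 1983.

\bibitem{GVW03}
P.~Guan, J.~Viaclovsky and G.~Wang,
\emph{Some properties of the Schouten tensor and applications to
conformal geometry},
Trans. Amer. Math. Soc. \textbf{355} (2003), 925--933.

\bibitem{GV04}
M.~J.~Gursky and J.~A.~Viaclovsky,
\emph{Volume comparison and the $\sigma_k$-Yamabe problem},
Adv. Math. \textbf{187} (2004), 447--487.

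\bibitem{GV07}
M.~J.~Gursky and J.~A.~Viaclovsky,
\emph{Prescribing symmetric functions of the eigenvalues of the Ricci
tensor},
Ann. of Math. (2) \textbf{166} (2007), 475--531.

\bibitem{Kuiper}
N.~H.~Kuiper,
\emph{On conformally-flat spaces in the large},
Ann. of Math. (2) \textbf{50} (1949), 916--924.

\bibitem{Kwong}
K.-K.~Kwong,
\emph{An improved volume bound under Ricci and scalar curvature lower
bounds},
preprint, 2026, arXiv:2608.19196.

\bibitem{Lai}
M.~Lai,
\emph{A note on $\sigma_k$ maximal conformal volume},
preprint, 2026, arXiv:2610.33986.

\bibitem{LS}
T.~Liimatainen and M.~Salo,
\emph{$n$-harmonic coordinates and the regularity of conformal mappings},
Math. Res. Lett. \textbf{21} (2014), 341--361.

\bibitem{MR}
A.~Mondino and V.~Ryborz,
\emph{On the equivalence of distributional and synthetic Ricci curvature
lower bounds},
J. Funct. Anal. \textbf{289} (2025), article 111035.

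\bibitem{NV}
F.~Nobili and I.~Y.~Violo,
\emph{Rigidity and almost rigidity of Sobolev inequalities on compact
spaces with lower Ricci curvature bounds},
Calc. Var. Partial Differential Equations \textbf{61} (2022), article 180.

\bibitem{PW}
P.~Petersen and G.~Wei,
\emph{Relative volume comparison with integral curvature bounds},
Geom. Funct. Anal. \textbf{7} (1997), 1031--1045.

\bibitem{TW09}
N.~S.~Trudinger and X.-J.~Wang,
\emph{On Harnack inequalities and singularities of admissible metrics in
the Yamabe problem},
Calc. Var. Partial Differential Equations \textbf{35} (2009), 317--338.

\end{thebibliography}
\end{document}
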